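\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,textwidth=155mm,textheight=235mm,centering]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\dfn}[1]{\textit{\textbf{#1}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\F}{\mathbb F}

\title[Lattice representations of infinite groups]{Bounded-orbit lattice representations of infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a group $G$, let $\lambda(G)$ be the least number of automorphism orbits of a lattice whose automorphism group is isomorphic to $G$. Du, Lucchini, Morris and Spiga recently proved the conjecture of Babai and Goodman that $\lambda$ is bounded on finite groups. We determine the cardinalities in which this remains true. Every countable group satisfies $\lambda(G)\leq49$, and four orbits suffice unless $G$ has a subgroup of finite index with finite derived subgroup. On the other hand, every uncountable cardinal is the order of a group that requires uncountably many orbits, and no cardinal bounds $\lambda$ on the class of all groups. All results are proved in ZFC.
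\end{abstract}

\maketitle

\section{Introduction}

Birkhoff~\cite{Birkhoff} showed that every group, finite or infinite, is the full automorphism group of a lattice. The lattices in his proof have many orbits, so the group accounts for only a small part of their structure. It is natural to ask whether this can be avoided. We say that a lattice $L$ \dfn{represents} a group $G$ if $\Aut(L)\cong G$, and we consider the cardinal
\[
\lambda(G)=\min\bigl\{|L/\Aut(L)|:L\text{ is a lattice representing }G\bigr\}.
\]
An orbit is \dfn{regular} if its points have trivial stabilizers. Throughout, ``countable'' includes ``finite''.

For finite groups the question has been answered. Babai~\cite[Conjecture~5.29]{Babai81} first expected $\lambda$ to be unbounded, and Babai and Goodman~\cite[Conjecture~4.13]{BG} later conjectured the opposite. The usual passage from graphs to lattices cannot prove their conjecture: building on work of Babai, Goodman and Lov\'asz~\cite{BGL}, Goodman~\cite{Goodman} showed that the number of edge-orbits needed in a graph is unbounded. The conjecture was proved by Du, Lucchini, Morris and Spiga~\cite{DLMS}, who obtained $\lambda(G)\leq50$ for every finite group $G$. Their argument uses a generation theorem for finite groups and an induction on the rank of a finite $2$-group.

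For digraphs, graphs and posets, infinite groups behave at least as well as finite ones. Babai~\cite{Babai78} proved that every infinite group is the automorphism group of one of its Cayley digraphs, and this readily gives a poset with three orbits. Sutherland~\cite{Suth} has recently settled the corresponding problem for Cayley graphs, in all infinite cardinalities. Our main result shows that lattices are different: the Babai--Goodman conjecture holds for the groups of a given cardinality if and only if that cardinality is countable.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Every countable group is represented by a lattice with at most $49$ orbits, at least one of which is regular.
\item Let $\mu$ be an infinite regular cardinal, for instance $\aleph_0$. For every cardinal $\nu>\mu$ there is a group $G$ of order $\nu$, nilpotency class two and exponent four, with $\lambda(G)>\mu$.
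\item For every integer $m$ there is a group $G$ of order $\aleph_1$ with $m\leq\lambda(G)<\aleph_0$.
\end{enumerate}
\end{theorem}

Thus the unboundedness that Babai originally predicted does occur, and it first occurs at $\aleph_1$. We make no claim that $49$ is optimal. For a large class of groups, of all infinite cardinalities, we can do much better. A \dfn{root set} in $G$ is a set $\{x\in G:xax=b\}$ with $a,b\in G$; equivalently, it is a translate of the set of square roots of an element.

\begin{theorem}\label{thm:four}
Let $G$ be an infinite group that is not the union of fewer than $|G|$ root sets. Then $G$ is represented by a lattice with four orbits, two of them regular. If $G$ is also a torsion group, then $\lambda(G)=4$.

The hypothesis holds for every infinite group on which squaring is injective, and for every countable group in which all subgroups of finite index have infinite derived subgroup.
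\end{theorem}

Squaring is injective, for example, in free groups, in torsion-free nilpotent groups and in torsion groups without involutions. The second class contains all countably infinite simple groups and all finitely generated groups that are not virtually abelian.

Theorem~\ref{thm:four} is proved by constructing a Sidon set whose translates form a rigid point--line configuration. The countable groups to which it does not apply are close to abelian, and the hardest of them are controlled by a quadratic form over $\F_2$. In countable dimension such a form can be decomposed. For the negative results, the main step is Theorem~\ref{thm:obstruction}, which shows that a decomposition of the same kind is \emph{necessary}, for lattices of arbitrary shape. Strong colourings of pairs of ordinals then give forms with no such decomposition.

We close the introduction by recording our debts. We use the relational data of~\cite{DLMS} and their encoding of finite groups, quoted as Theorem~\ref{thm:DLMS}; this is the only input that depends on the classification of finite simple groups. Hughes~\cite{Hughes} built difference sets in infinite groups greedily, and covers by translates of square-root sets appear in work of Cameron and Johnson~\cite{CJ}. Rigidity through a well-ordering is in the spirit of~\cite{Babai78}, and the device of raising a local count and then freezing it is also used in~\cite{Suth}. Lower bounds obtained from group automorphisms fixing given subgroups and elements go back to~\cite{BGL,Goodman}. Our counterexamples are relatives of the extraspecial groups without large abelian subgroups of Ehrenfeucht and Faber~\cite{EF} and of Shelah and Stepr\=ans~\cite{SS}.

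\section{Root sets and Sidon sets}\label{sec:root}

In this section and the next, $G$ is an infinite group of order $\kappa$. A subset is \dfn{small} if it has fewer than $\kappa$ elements, and \dfn{thin} if it is covered by fewer than $\kappa$ root sets. Translates and inverses of root sets are root sets. Small sets are thin, as are finite unions of thin sets and unions of fewer than $\kappa$ translates of one thin set. We use repeatedly that an equation $uxv=1$ has a single solution $x$, and that an equation $ux^{\varepsilon}vx^{\varepsilon}w=1$ with $\varepsilon=\pm1$ defines a root set.

\begin{definition}
A \dfn{quadrangle} is a quadruple $(a,b,c,h)$ with $ab^{-1}c=h$, $a\neq b$ and $b\neq c$. Then also $c\neq h$ and $h\neq a$, so cyclically adjacent entries are distinct. For $S\subseteq G$, let $n_S(h)$ be the number of quadrangles $(a,b,c,h)$ with $a,b,c\in S$. We call these the quadrangles of $S$ \dfn{ending} at $h$. The set $S$ is \dfn{Sidon} if $n_S$ vanishes on $S$, that is, if the quotients $ab^{-1}$ of ordered pairs of distinct elements of $S$ are all different.
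\end{definition}

\begin{lemma}\label{lem:one}
Let $S$ be a small Sidon set and $F$ a small set disjoint from $S$. Suppose that $t$ lies outside a certain small set containing $S\cup F$, and outside the root sets
\[
\{x:xb^{-1}x=h\}\qquad(b\in S,\ h\in S\cup F).
\]
Then $S\cup\{t\}$ is Sidon, and it has the same quadrangles ending in $F$ as $S$ has.
\end{lemma}
\begin{proof}
Consider a quadrangle of $S\cup\{t\}$ that ends in $S\cup F\cup\{t\}$ and involves $t$. If $t$ occurs once, it is determined by three elements of $S\cup F$, so it lies in a small set. Otherwise $t$ occupies two opposite positions, and $tb^{-1}t=h$ or $tc^{-1}t=a$, with $a,b,c\in S$ and $h\in S\cup F$.
\end{proof}

The next lemma changes one value of $n_S$ while protecting a small set of others.

\begin{lemma}\label{lem:raise}
Suppose that $G$ is not thin. Let $S$ be a small Sidon set, $F$ a small set disjoint from $S$, and $g\in F$. Three elements outside $F$ can be added to $S$ so that the resulting set is Sidon, gains one or two quadrangles ending at $g$, and gains none ending in $F\setminus\{g\}$.
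\end{lemma}
\begin{proof}
Choose $t$ as in Lemma~\ref{lem:one}, and put $S_1=S\cup\{t\}$, $d=t^{-1}g$ and $e_0=tdt^{-1}=gt^{-1}$. We may also require that
\begin{equation}\label{eq:t}
ud^{\pm1},\ e_0^{\pm1}u\notin F\cup S_1\quad\text{for all }u\in S_1,
\qquad\text{except for }td=e_0t=g.
\end{equation}
Indeed, the elements in question are $ut^{-1}g$, $ug^{-1}t$, $gt^{-1}u$ and $tg^{-1}u$. For $u\in S$, they lie in $F\cup S$ for only a small set of $t$. The equations $ut^{-1}g=t$ and $gt^{-1}u=t$ define root sets, and the other two elements differ from $t$ because $u\neq g$. For $u=t$ we need only consider $tg^{-1}t$, which differs from $t$ and lies in $F\cup S$ for a thin set of $t$. Note that~\eqref{eq:t} gives $td^{-1}\neq g=td$, so $d^2\neq1$.

Let $\Omega$ be the small set of conjugates $e\neq e_0$ of $d$ such that $e$ or $e^{-1}$ lies in $(F\cup S_1)S_1^{-1}$, and put
\[
Y=\{y\in G:ydy^{-1}\notin\Omega\}.
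\]
For $e\in\Omega$ choose $v_e$ with $v_edv_e^{-1}=e$. If $ydy^{-1}=e$, then $tv_e^{-1}y$ conjugates $d$ to $e_0$ and so belongs to $Y$. Hence $G$ is covered by $|\Omega|+1$ translates of $Y$, and $Y$ is not thin.

We add $y$ and $x=yd$ to $S_1$, where $y\in Y$ is chosen so that $x,y\notin F\cup S_1$ and so as to avoid the thin set found below. Consider a quadrangle $(a,b,c,h)$ of $S'=S_1\cup\{x,y\}$ with $h\in F\cup S'$, and call its entries in $\{x,y\}$ new. Four new entries would force $d^2=1$. If there are three, then the remaining entry is $xy^{-1}x=yd^2$ or $yx^{-1}y=yd^{-1}$. In this case, and also when there is exactly one new entry, $y$ lies in a small set. Two opposite new entries put $y$ in one of fewer than $\kappa$ root sets. We choose $y$ to exclude all these cases.

There remain the quadrangles with exactly two new entries, in adjacent positions. If these are $b,c$, then $h=ad^{\pm1}$; if they are $h,a$, then $c=bd^{\pm1}$. By~\eqref{eq:t}, the only such quadrangle is $(t,y,x,g)$, and this one does occur. Put $e=xy^{-1}=ydy^{-1}$. If the new entries are $a,b$, then $h=e^{\pm1}c$; if they are $c,h$, then $a=e^{\pm1}b$. Since $e\notin\Omega$, either equation forces $e=e_0$, and then~\eqref{eq:t} leaves only $(x,y,t,g)$. Thus $S'$ has the required properties.
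\end{proof}

\section{One Sidon set for a group that is not thin}\label{sec:thick}

We first fix notation that applies to any group. Write $R(G)$ for the group of right translations of $G$. A permutation $f$ of $G$ \dfn{preserves} a subset $S$ if $f(Sg)=Sf(g)$ for all $g\in G$. Put
\[
f_g(u)=f(ug)f(g)^{-1},\qquad
M(f)=\{u\in G:f(ug)=uf(g)\text{ for all }g\in G\}.
\]
Each $f_g$ is a permutation that fixes $1$ and preserves every set preserved by $f$; in particular, it maps each such set onto itself. The set $M(f)$ is a subgroup, and it consists of the elements fixed by all the $f_g$. Finally, $f\in R(G)$ if and only if $M(f)=G$.

\begin{theorem}\label{thm:sidon}
If $G$ is not thin, then it has an infinite Sidon set $S$, avoiding $1$, with the following property. Whenever $f,f'$ are permutations of $G$ with $f(Sg)=Sf'(g)$ for all $g\in G$, we have $f=f'\in R(G)$.
\end{theorem}
\begin{proof}
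We construct by recursion a Sidon set $S$, a set $F$ disjoint from $S$, and disjoint subsets $T_1,T_2,T_3,T_4$ of $F$. We start from $F=\{1\}$, with the other sets empty. The sets only grow, and we take unions at limits. The set $S$ changes only through Lemma~\ref{lem:raise}, applied with the current $F$.

Call an element \dfn{fresh} if it lies outside the current set $F\cup SS^{-1}S$. A fresh element $h$ has $n_S(h)=0$. To \dfn{insert} finitely many distinct fresh elements into specified sets $T_j$, we first add all of them to $F$. Then we apply Lemma~\ref{lem:raise} repeatedly to each element $h$ destined for $T_j$, until $n_S(h)\in\{2j-1,2j\}$. This is possible because the value rises by one or two at a time.

Enumerate $G\setminus\{1\}$ as $(g_\alpha)_{\alpha<\kappa}$. Stage $\alpha$ has three parts.
\begin{enumerate}
\item[(a)] Choose $w$ such that $w$ and $g_\alpha w$ are fresh and lie outside $(T_3\cup T_4)^{-1}T_2$. Insert both into $T_1$. We well-order $T_1$ by time of insertion, putting $w$ before $g_\alpha w$.
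\item[(b)] Treat in turn the pairs $p<q$ in $T_1$ with $q\in\{w,g_\alpha w\}$. Choose $y=y_{p,q}$ such that $y$, $yp^{-1}$ and $yq^{-1}$ are fresh, and
\[
y\notin(T_3\cup T_4)T_1,\qquad yp^{-1},\,yq^{-1}\notin T_2T_1^{-1}.
\]
These three elements are distinct. Insert them into $T_2$, $T_3$ and $T_4$, respectively.
\item[(c)] If $g_\alpha\notin S\cup F$, add it to $F$ and apply Lemma~\ref{lem:raise} to it nine times.
\end{enumerate}
Throughout stage $\alpha$ the sets are finite if $\kappa=\aleph_0$, and have size at most $|\alpha|+\aleph_0$ otherwise. So they are small, and the choices in (a) and (b), which exclude only small sets, can be made.

At the end $S$ is an infinite Sidon set and $F=G\setminus S$. A quadrangle involves finitely many elements, so none first appears at a limit. Hence, on $F$, the function $n_S$ takes the value $0$ exactly at $1$, and takes a value in $\{2j-1,2j\}$ exactly on $T_j$. By (a), the set $T_1$ generates $G$. We claim that
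\begin{equation}\label{eq:order}
p<q\iff T_2\cap T_3p\cap T_4q\neq\emptyset\qquad(p,q\in T_1).
\end{equation}
If $p<q$, then $y_{p,q}$ lies in the intersection. Conversely, suppose $y=ur$ with $y\in T_2$, $u\in T_3\cup T_4$ and $r\in T_1$. Applying the conditions in (a) and (b) to the last of $y,u,r$ to be inserted shows that $y$ and $u$ were inserted together. Thus, if $y=y_{p',q'}$, then $r=p'$ when $u\in T_3$, and $r=q'$ when $u\in T_4$. This proves~\eqref{eq:order}.

Now let $f,f'$ be as in the statement, and suppose $h\notin Sg$. The equations $h=au$ and $v=bu=cg$ give a bijection between the quadrangles $(a,b,c,hg^{-1})$ of $S$ and the pairs $(u,v)\in G^2$ with $h\in Su$ and $v\in Su\cap Sg$. The map $(u,v)\mapsto(f'(u),f(v))$ therefore shows that
\[
f(h)f'(g)^{-1}\in F,\qquad n_S\bigl(f(h)f'(g)^{-1}\bigr)=n_S(hg^{-1}).
\]
Taking $h=g$ gives $f=f'$. It then follows that $f$ preserves each $T_j$. By~\eqref{eq:order}, every $f_g$ induces an automorphism of the well-ordered set $T_1$, and so fixes it pointwise. Hence $T_1\subseteq M(f)$ and $f\in R(G)$.
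\end{proof}

\section{Relational data for infinite groups}\label{sec:codes}

\begin{definition}
A \dfn{code} for a group $G$ is a nonempty finite list of subsets, each either a nontrivial subgroup or a nonempty Sidon set avoiding $1$, such that only the right translations preserve every member of the list. Its \dfn{length} is the number of members.
\end{definition}

By Theorem~\ref{thm:sidon}, an infinite group that is not thin has a code of length one. For finite groups we quote the following.

\begin{theorem}[{\cite[Proposition~6.3]{DLMS}}]\label{thm:DLMS}
Every nontrivial finite group has a code consisting of at most four Sidon sets and at most five subgroups.
\end{theorem}

A permutation preserving some subsets preserves their intersection. It also preserves the subgroup they generate, because the right cosets of that subgroup are the components of the graph joining $g$ to $sg$, for $s$ in their union.

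\begin{lemma}\label{lem:restrict}
If a permutation $f$ of $G$ preserves the members of a code for $H\leq G$, then $H\leq M(f)$. Consequently, codes for finitely many subgroups generating $G$ together form a code for $G$.
\end{lemma}
\begin{proof}
Let $H_0\neq1$ be the subgroup generated by the members of the code. The permutation of $H$ that acts on $H_0$ as right multiplication by a nonidentity element of $H_0$, and is the identity elsewhere, preserves the code. It is therefore a right translation, and so $H_0=H$. Thus $f$ preserves $H$. Each $f_g$ restricts to a permutation of $H$ that preserves the code and fixes $1$, and this restriction must be the identity.
\end{proof}

The first part of the next lemma is an infinite version of a construction from~\cite{BGL}; see also~\cite[Lemma~5.6]{DLMS}. The second part uses a theorem of Corner~\cite{Corner} (see also~\cite{GM}): there is an $\F_2$-space of dimension $\aleph_1$ with five subspaces such that the only endomorphisms leaving all five invariant are $0$ and the identity.

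\begin{lemma}\label{lem:abelian}
Let $V$ be a vector space over $\F_2$.
\begin{enumerate}
\item If $|V|=\aleph_0$, then $V$ has a code of four subspaces, two of which are complementary.
\item If $|V|=\aleph_1$, then $V$ has a code of at most eight subspaces.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $V=U\oplus U$, and take $U\oplus0$, $0\oplus U$ and the diagonal as the first three subspaces. Let $f$ fix $0$ and preserve them. The first two give $f(u,v)=(\phi(u),\psi(v))$ for permutations $\phi,\psi$ fixing $0$. The diagonal gives $\phi=\psi$. Since $(u,0)$ and $(u+v,v)$ lie in one coset of the diagonal, $\phi(u)=\phi(u+v)+\phi(v)$. Thus $\phi$ is linear and invertible.

For (1), take $U=\F_2[x]$ and add the subspace $\{(u,xu):u\in U\}$. If $f$ preserves it, then $\phi$ commutes with multiplication by $x$. So $\phi$ is multiplication by a unit of $\F_2[x]$, and $\phi=1$. For (2), let $U$ be Corner's space, and add the subspaces $U_i\oplus0$ for its nonzero distinguished subspaces $U_i$. Again $\phi=1$. Applying this to the permutations $f_g$ removes the assumption $f(0)=0$.
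\end{proof}

\section{Reduction to arbitrary countable groups}\label{sec:countable}

We use two theorems of B.~H.~Neumann~\cite{N1,N2}. If a group is the union of $m$ cosets of subgroups, then one of these subgroups has index at most $m$. If the conjugacy classes of a group have bounded finite size, then its derived subgroup is finite.

\begin{lemma}\label{lem:structure}
A group $G$ that is the union of finitely many root sets has a normal subgroup $N$ of finite index with $N'$ finite.
\end{lemma}
\begin{proof}
Let the root sets be $R_l=\{x:xa_lx=b_l\}$ for $1\leq l\leq n$. If $x,y\in R_l$, then $y^{-1}x=a_lyx^{-1}a_l^{-1}$. Fix $h_0,\ldots,h_n\in G$. For every $k\in G$, two of the elements $h_0k,\ldots,h_nk$ lie in the same $R_l$, and hence
\[
k^{-1}(h_j^{-1}h_i)k=a_lh_jh_i^{-1}a_l^{-1}
\]
for some $i<j$ and some $l$. For fixed $i,j,l$, the solutions $k$, if there are any, form a coset of the centralizer of $h_j^{-1}h_i$. So $G$ is the union of at most $m=n\binom{n+1}{2}$ such cosets. It follows that some $h_j^{-1}h_i$ with $i\neq j$ belongs to the set $\Delta$ of elements with at most $m$ conjugates.

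Take a maximal family $h_1,\ldots,h_r$ with $h_j^{-1}h_i\notin\Delta$ for all $i\neq j$. Then $r\leq n$ and $G=\bigcup_ih_i\Delta$. The normal subgroup $N$ of elements with finitely many conjugates contains $\Delta$, so it has finite index. It is the union of those $h_i\Delta$ for which $h_i\in N$. Its conjugacy classes therefore have bounded size, and $N'$ is finite.
\end{proof}

For the rest of this section, $G$ is countably infinite, $N$ is a normal subgroup of finite index, and $N'$ is finite. We distinguish two cases according to the number of squares in the abelian group $A=N/N'$.

\begin{proposition}\label{prop:many}
If $A$ has infinitely many squares, then $G$ has a code of length at most three.
\end{proposition}
\begin{proof}
The subgroup $\{a\in A:a^2=1\}$ has infinite index, and each root set of $N$ maps into one of its cosets. So $N$ is not thin, and Theorem~\ref{thm:sidon} gives a code $S_0$ for $N$.

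We now work in $G/N'$. For an element $v$ of this group, the subgroup
\[
I(v)=\{a\in A:vav^{-1}=a^{-1}\}
\]
depends only on $Av$, and equals $I(v^{-1})$. Call $v$ \dfn{inverting} if $I(v)$ has finite index in $A$. A product of an odd number of inverting elements is inverting, whereas the elements of $A$ are not. The graph on the cosets of $A$ that joins $Au$ to $Av$ when $uv^{-1}$ is inverting therefore has no closed walk of odd length. Split its vertices into at most two classes containing no edge.

For each class we construct a Sidon set that avoids $1$ and has exactly two elements in each coset of the class, and no others. Add the elements one at a time. By Lemma~\ref{lem:one}, the next element $t=au$ of a coset $Au$ need only avoid a finite set and finitely many equations $tb^{-1}t=h$, where $b$ has already been chosen. With $v=ub^{-1}$, such an equation reads
\[
a\cdot vav^{-1}=hb^{-1}v^{-2}.
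\]
Its solutions $a\in A$, if any, form a coset of $I(v)$, which has infinite index because $v$ is not inverting. By Neumann's covering theorem, a suitable $a$ exists.

Choose one preimage in $G$ of each selected element. This gives at most two Sidon sets $S_1,S_2$ avoiding $1$. Let $f$ preserve $S_0,S_1,S_2$. By Lemma~\ref{lem:restrict}, $N\leq M(f)$. Every coset of $N$ contains a pair $s,us$ belonging to one $S_i$, with $1\neq u\in N$. For each $g$, both $f_g(s)$ and $f_g(us)=uf_g(s)$ lie in $S_i$. The Sidon property gives $f_g(s)=s$. Thus $M(f)$ meets every coset of $N$, and $M(f)=G$.
\end{proof}

The other case leads to quadratic forms over $\F_2$. We write $B(u,v)=Q(u+v)+Q(u)+Q(v)$ for the polar form of a quadratic form $Q$, and ``radical'' always means the radical of $B$. On the radical, $Q$ is linear. The next lemma plays the part that the scalar decomposition plays in~\cite[Section~3]{DLMS}.

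\begin{lemma}\label{lem:form}
Let $Q$ be a quadratic form on a countable $\F_2$-space $V$ whose radical has infinite codimension. There are two linearly independent sets $X_1,X_2$ that together span a subspace of codimension at most one, and such that $Q(u+v)=1$ whenever $u,v$ are distinct members of the same $X_i$.
\end{lemma}
\begin{proof}
Let $U$ be a complement to the radical. Enumerate $U$. At each step, project the next vector onto the orthogonal complement of the planes already chosen and, if the projection is nonzero, extend it to a nondegenerate plane there. This expresses $U$ as an orthogonal sum of planes $\Pi_1,\Pi_2,\ldots$, each hyperbolic or anisotropic. An orthogonal sum of two hyperbolic planes is isometric to an orthogonal sum of two anisotropic planes. We may therefore assume that both kinds occur infinitely often, and then that $\Pi_i$ is hyperbolic exactly when $i$ is odd.

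Choose a basis $e_i,f_i$ of $\Pi_i$ with $B(e_i,f_i)=1$ and $Q(e_i)=Q(f_i)=i-1$ in $\F_2$. Then $Q(e_i+f_i)=1$, so $w_i=\sum_{j<i}(e_j+f_j)$ has $Q(w_i)=i-1$. The vectors $e_i+w_i$ and $f_i+w_i$ form a basis $v_1,v_2,\ldots$ of $U$, with $Q(v_n)=0$ and $B(v_m,v_n)=1$ for $m\neq n$. List, with repetitions if necessary, the vectors $k_1,k_2,\ldots$ of the radical on which $Q$ vanishes. The sets $X_1=\{v_n:n\geq1\}$ and $X_2=\{v_n+k_n:n\geq1\}$ are as required.
\end{proof}

\begin{proposition}\label{prop:few}
If $A$ has finitely many squares, then $G$ has a code of length at most $15$.
\end{proposition}
\begin{proof}
The subgroup $D$ generated by the squares in $N$ is finite and normal in $G$, and $N/D$ is elementary abelian. Hence $G$ is locally finite. It suffices to find at most six subgroups and Sidon sets, of the kind allowed in a code, and a subgroup $H$ of finite index, such that $H\leq M(f)$ whenever $f$ preserves these sets. Indeed, $G$ is then generated by $H$ and a nontrivial finite subgroup, and we add the code of length at most nine that Theorem~\ref{thm:DLMS} gives for the latter.

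The centralizer $C$ of $D$ in $N$ has finite index. Its squares are central in it, hence so are its commutators, and $[x,y]^2=[x^2,y]=1$ for $x,y\in C$. Thus $W=C'$ is a finite elementary abelian central subgroup of $C$. The homomorphism $C\to C/W$ given by $x\mapsto x^2W$ has finite image. Its kernel $P$ has finite index in $G$, and $V=P/W$ is a countably infinite $\F_2$-space. Each of the finitely many homomorphisms $\phi:W\to\F_2$ defines a quadratic form $Q_\phi(xW)=\phi(x^2)$ on $V$.

Suppose first that every $Q_\phi$ has a radical of finite codimension. Then all the $Q_\phi$ vanish on one subspace of finite codimension. Its preimage $H$ in $P$ is elementary abelian of finite index, and Lemmas~\ref{lem:restrict} and~\ref{lem:abelian}(1) provide four suitable subgroups.

Otherwise, apply Lemma~\ref{lem:form} to a form $Q_\phi$ whose radical has infinite codimension. Let $S_i\subseteq P$ contain one preimage of each vector of $X_i$. Then $1\notin S_i$. If $(a,b,c,h)$ were a quadrangle within $S_i$, linear independence would give $a=c$ and $b=h$. This would imply $(ab^{-1})^2=1$, whereas $\phi((ab^{-1})^2)=1$ in $\F_2$. So $S_i$ is Sidon.

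Use $S_1,S_2$ and the preimages in $P$ of the four subspaces of Lemma~\ref{lem:abelian}(1). A permutation $f$ preserving these six sets preserves $P$ and $W$, since two of the subspaces are complementary. Each $f_g$ therefore induces a permutation of $V$ that fixes $0$ and preserves the code for $V$. This permutation is the identity. The elements of $S_i$ lie in distinct cosets of $W$, so $f_g$ fixes them all. Hence $H=\langle S_1,S_2\rangle\leq M(f)$. Since $|P:HW|\leq2$ and $W$ is finite, $H$ has finite index.
\end{proof}

\section{From relational data to a lattice}\label{sec:lattice}

We modify the construction of~\cite[Section~7]{DLMS}. The members of the code are told apart by their positions along a single chain, which makes the number of orbits linear in the length of the code.

\begin{theorem}\label{thm:encoding}
A group $G$ with a code of length $k$ is represented by a lattice with $3k+4$ orbits, at least one of which is regular.
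\end{theorem}
\begin{proof}
Let the code be $S_1,\ldots,S_k$. Besides a least element $\widehat0$ and a greatest element $\widehat1$, the poset $L$ has elements
\[
b(g),\qquad c_j(g)\quad(0\leq j\leq k),\qquad a_i(g),\ u_i(g)\quad(1\leq i\leq k),
\]
for $g\in G$. These are all distinct, except that $u_i(g)=u_i(h)$ when $S_i$ is a subgroup and $S_ig=S_ih$. The order is generated by
\begin{gather*}
b(g)<c_0(g)<c_1(g)<\cdots<c_k(g),\qquad a_i(g)<c_i(g),\\
a_i(sg)<u_i(g)\quad(s\in S_i),\qquad b(g)<u_i(g)\quad(\text{if }S_i\text{ is Sidon}).
\end{gather*}

Since $L$ has finite height and a greatest element, it is a lattice provided that every pair has a meet. This is clear if one member of the pair is an atom, $\widehat0$ or $\widehat1$. The elements $c_j(g)$ and $c_l(h)$ are comparable if $g=h$, and have meet $\widehat0$ otherwise. Only atoms and $\widehat0$ lie below $u_i(g)$, so it remains to see that $u_i(g)$ shares at most one atom with each $c_j(h)$ and with each other $u_j(h)$. With $c_j(h)$ it can share only $b(h)$ and $a_i(h)$. Sharing both would require $S_i$ to be Sidon and $g=h\in S_ig$, contrary to $1\notin S_i$. With $u_j(h)$, for $j\neq i$, it can share only $b(g)$. With a different element $u_i(h)$ it shares no atom if $S_i$ is a subgroup, and at most one if $S_i$ is Sidon, since then $|S_ig\cap S_ih|\leq1$.

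Right translation of the labels gives a faithful action of $G$ on $L$ with $3k+4$ orbits, and the elements $b(g)$ form a regular orbit. Let $\sigma\in\Aut(L)$. Define the height of an element as the greatest length of a chain from $\widehat0$ to it. The elements of height three are exactly the $c_1(g)$, so $\sigma(c_1(g))=c_1(f(g))$ for a permutation $f$ of $G$. Now $c_j(g)$ is the only element of height $j+2$ comparable with $c_1(g)$. Moreover, $b(g)$ is the only atom below $c_0(g)$, and $a_i(g)$ is the only atom below $c_i(g)$ that is not below $c_{i-1}(g)$. Thus $\sigma$ acts as $f$ on the labels of all these elements.

It follows that $\sigma(u_i(g))=u_i(g')$ for some $g'$ with $S_ig'=f(S_ig)$. If $S_i$ is Sidon, the atom $b(g)$ forces $g'=f(g)$. If $S_i$ is a subgroup, then $f(g)\in S_ig'$. In both cases $\sigma(u_i(g))=u_i(f(g))$ and $f(S_ig)=S_if(g)$. Hence $f\in R(G)$, and $\Aut(L)\cong G$.
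\end{proof}

\section{From a lattice to a quadratic form}\label{sec:obstruction}

Let $Q$ be a quadratic form on an $\F_2$-space $V$ of any dimension. By ordering a basis, we can find a bilinear form $\beta$ with $\beta(v,v)=Q(v)$. Let $G_Q$ be the group on $V\times\F_2$ with product
\[
(u,s)(v,t)=(u+v,\ s+t+\beta(u,v)).
\]
Write $\bar g$ for the image of $g$ in $V$, and put $z=(0,1)$. Then $z$ is central, and
\[
g^2=z^{Q(\bar g)},\qquad ghg^{-1}=hz^{B(\bar g,\bar h)}.
\]
Call $X\subseteq V$ \dfn{homogeneous} if $Q(u+v)$ has the same value for all pairs of distinct $u,v\in X$. Subspaces on which $Q$ vanishes are homogeneous, and so are the sets in Lemma~\ref{lem:form}. The following theorem shows that no lattice can do without such sets.

\begin{theorem}\label{thm:obstruction}
Suppose that $G_Q$ is represented by a lattice with $\theta$ orbits. Then there is a family of at most $\theta+\theta^2$ homogeneous subsets of $V$ such that every linear functional vanishing on all of them has the form $B(\,\cdot\,,v)$ for some $v\in V$.
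\end{theorem}
\begin{proof}
Identify $G=G_Q$ with $\Aut(L)$, acting on the right. Let $x_i$ $(i\in I)$ be orbit representatives, with stabilizers $H_i$, and put $I_0=\{i\in I:z\notin H_i\}$. As $z$ is central, the elements moved by $z$ form the orbits indexed by $I_0$; in particular, $I_0\neq\emptyset$. For $i\in I_0$, no element of $H_i$ has square $z$. Thus $Q$ vanishes on the subspace $\overline{H_i}$, which is therefore homogeneous. Let $W$ be the sum of these subspaces.

For $i,j\in I$, define
\[
S_{ij}=\{g\in G:x_ig\leq x_j\},\qquad T_{ij}=\{g\in S_{ij}:gz\notin S_{ij}\}.
\]
We claim that
\begin{equation}\label{eq:join}
g,h\in T_{ij}\ \text{ and }\ Q(\bar g+\bar h)=0\quad\Longrightarrow\quad\bar g+\bar h\in W.
\end{equation}
Indeed, $t=g^{-1}h$ satisfies $t^2=1$, so it interchanges $x_ig$ and $x_ih$ and fixes their join $y$. We have $y\leq x_j$. If $z$ fixed $y$, then $x_igz\leq y\leq x_j$, contrary to $g\in T_{ij}$. Hence $y$ lies in the orbit of some $x_l$ with $l\in I_0$. A conjugate of $t$ belongs to $H_l$, and so $\bar t\in W$. This proves~\eqref{eq:join}.

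Choose $X_{ij}\subseteq\overline{T_{ij}}$ containing one vector from each coset of $W$ that meets $\overline{T_{ij}}$. By~\eqref{eq:join}, $X_{ij}$ is homogeneous. Our family consists of the sets $X_{ij}$ and the subspaces $\overline{H_i}$ with $i\in I_0$.

Let the functional $\phi$ vanish on this family. Then it vanishes on $W$ and on every $\overline{T_{ij}}$. The map $g\mapsto g^*=gz^{\phi(\bar g)}$ is an automorphism of $G$ whose square is the identity. It maps each $H_i$ to itself, since either $z\in H_i$ or $\phi$ vanishes on $\overline{H_i}$. It also maps each $S_{ij}$ to itself: if $g\in S_{ij}$ and $\phi(\bar g)=1$, then $g\notin T_{ij}$, and so $gz\in S_{ij}$. Now $x_ig\leq x_jh$ if and only if $gh^{-1}\in S_{ij}$. Therefore
\[
x_ig\longmapsto x_ig^*
\]
is a well-defined automorphism of $L$. It is the action of some $u\in G$.

Fix $i\in I_0$. For all $g\in G$ we have $x_igu=x_igz^{\phi(\bar g)}$, that is,
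\[
uz^{B(\bar g,\bar u)+\phi(\bar g)}\in H_i.
\]
Taking $g=1$ gives $u\in H_i$. Since $z\notin H_i$, we conclude that $\phi=B(\,\cdot\,,\bar u)$.
\end{proof}

\section{Quadratic forms in uncountable dimension}\label{sec:uncountable}

In this section $\mu$ is an infinite regular cardinal and $\kappa=\mu^+$. The elements of a finite set $a\subseteq\kappa$ are listed as $a(0)<a(1)<\cdots$, and $a<b$ means $\max a<\min b$. A \dfn{$k$-family} is a family of $\kappa$ pairwise disjoint $k$-element subsets of $\kappa$, where $k\geq1$. We use two theorems of ZFC.

\begin{theorem}[Moore~{\cite[Section~4; Lemma~4.1 of the arXiv version]{Moore}}]\label{thm:Moore}
Let $\kappa=\aleph_1$. There is a function $\osc:[\kappa]^2\to\omega$ with the following property. For every $k$-family $\mathcal A$, every $l$-family $\mathcal B$ and every $n<\omega$, there are $a\in\mathcal A$ and $b_0,\ldots,b_n\in\mathcal B$ such that, for all $m\leq n$, $i<k$ and $j<l$,
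\[
a<b_m,\qquad\osc(a(i),b_m(j))=\osc(a(i),b_0(j))+m.
\]
\end{theorem}

The second is the principle $\mathrm{Pr}_1(\kappa,\kappa,\kappa,\aleph_0)$. It was introduced and studied by Shelah, and the following case is contained in the main theorem of Rinot~\cite{Rinot}.

\begin{theorem}\label{thm:Pr}
Let $\kappa>\aleph_1$ be the successor of a regular cardinal. There is a colouring of $[\kappa]^2$ with $\kappa$ colours such that, for every family of $\kappa$ pairwise disjoint nonempty finite subsets of $\kappa$ and every colour, some two members $x<y$ of the family have all pairs in $x\times y$ of that colour.
\end{theorem}

We convert these into a statement about parities. Separating the entries of a tuple by finite pieces of distinct functions, as we do here, is a standard device in the theory of strong colourings.

\begin{lemma}\label{lem:colour}
There is a function $c:[\kappa]^2\to\F_2$ such that, for every $k$-family $\mathcal A$, every $l$-family $\mathcal B$ and every nonempty $J\subseteq k\times l$, the sum
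\[
\Sigma(a,b)=\sum_{(i,j)\in J}c(a(i),b(j))
\]
takes both values on the pairs $a\in\mathcal A$, $b\in\mathcal B$ with $a<b$.
\end{lemma}
\begin{proof}
Fix distinct functions $r_\alpha:\mu\to\{0,1\}$ for $\alpha<\kappa$. A \dfn{pattern} is either the symbol $*$ or a pair $p=(p',p'')$ of finite partial functions from $\mu$ to $\{0,1\}$. There are $\mu$ patterns. A pair $\alpha<\beta$ \dfn{matches} $(p',p'')$ if $p'\subseteq r_\alpha$ and $p''\subseteq r_\beta$, and no pair matches $*$. We shall assign a pattern to every pair, and put $c(\alpha,\beta)=1$ exactly when the pair matches its own pattern.

Given $\mathcal A,\mathcal B,J$, fix $(i_0,j_0)\in J$. For each $a\in\mathcal A$, some finite part of $r_{a(i_0)}$ is contained in no other $r_{a(i)}$, and similarly for $\mathcal B$ and $j_0$. Since $\kappa>\mu$ is regular, after shrinking the families there is a single pattern $p$ such that, whenever $a<b$,
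\begin{equation}\label{eq:match}
(a(i),b(j))\text{ matches }p\iff(i,j)=(i_0,j_0).
\end{equation}

Suppose $\mu>\aleph_0$. Assign patterns by composing the colouring of Theorem~\ref{thm:Pr} with a map from $\kappa$ onto the set of patterns. Choose $a_\xi\in\mathcal A$ and $b_\xi\in\mathcal B$, for $\xi<\kappa$, with the sets $a_\xi\cup b_\xi$ pairwise disjoint. The theorem gives $a_\xi<b_\eta$ with all pairs in $a_\xi\times b_\eta$ assigned $p$, and then $\Sigma(a_\xi,b_\eta)=1$ by~\eqref{eq:match}. Using $*$ in place of $p$ gives the value $0$.

Suppose $\mu=\aleph_0$. List the patterns as $p_0,p_1,\ldots$ so that $p_v=*$ for odd $v$ and every pattern occurs for infinitely many even $v$. Assign $p_v$ to $\alpha<\beta$, where $v$ is the $2$-adic valuation of $1+\osc(\alpha,\beta)$. Select $kl$ even indices $v$ with $p_v=p$, and let $N$ be the largest. Shrink $\mathcal B$ so that, for all $j<l$ and all $w\leq N$ with $p_w\neq*$, the truth of $p_w''\subseteq r_{b(j)}$ does not depend on $b\in\mathcal B$. Apply Theorem~\ref{thm:Moore} with $n=2^{N+2}$, and put
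\[
o_{ij}=1+\osc(a(i),b_0(j)),\qquad\delta_{ij}=o_{ij}-o_{i_0j_0}.
\]
Fewer than $kl$ of the $\delta_{ij}$ are nonzero. So, for one of the selected indices $v$, no $\delta_{ij}$ has valuation $v$ or $v+1$. Choose $m,m'\leq n$ with
\[
o_{i_0j_0}+m\equiv2^v,\qquad o_{i_0j_0}+m'\equiv2^{v+1}\pmod{2^{v+2}}.
\]
Compare the pairs $(a(i),b_m(j))$ and $(a(i),b_{m'}(j))$. If $\delta_{ij}$ has valuation $w<v$, both are assigned $p_w$, and they have the same value of $c$. Otherwise $2^{v+2}$ divides $\delta_{ij}$, and they are assigned $p$ and $*$, respectively. By~\eqref{eq:match}, their values of $c$ then differ only for $(i,j)=(i_0,j_0)$. Hence $\Sigma(a,b_m)\neq\Sigma(a,b_{m'})$.
\end{proof}

Let $V$ be the space of finite subsets of $\kappa$, with symmetric difference as addition. Given a partition of $\kappa$, define a quadratic form on $V$ by
\begin{equation}\label{eq:Q}
Q(a)=\sum c(\alpha,\beta),
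\end{equation}
where the sum is over the pairs $\alpha<\beta$ in $a$ that lie in different parts.

\begin{proposition}\label{prop:wild}
Let $X\subseteq V$ be homogeneous for the form~\eqref{eq:Q}.
\begin{enumerate}
\item If the parts are singletons, then $|X|<\kappa$.
\item If there are finitely many parts, and $V=V_1\oplus\cdots\oplus V_n$ is the corresponding decomposition, then the projection of $X$ to $V_i$ has size $\kappa$ for at most one $i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose not. In case (1), put $X_1=X_2=X$. In case (2), after renumbering, choose for $i=1,2$ a set $X_i\subseteq X$ of size $\kappa$ that projects injectively to $V_i$. By the $\Delta$-system lemma we may shrink these sets so that
\[
X_1=\{r+a:a\in\mathcal A\},\qquad X_2=\{s+b:b\in\mathcal B\},
\]
where $\mathcal A$ is a $k$-family, $\mathcal B$ is an $l$-family, and all their members lie above $r\cup s$. In case (2) we may also assume that the part containing $a(i)$ depends only on $i$, and that the part containing $b(j)$ depends only on $j$. The members of $\mathcal A$ then meet the first part, and those of $\mathcal B$ meet the second. In both cases there is a nonempty $J\subseteq k\times l$ such that $B(a,b)=\Sigma(a,b)$ whenever $a<b$.

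Shrink once more, so that $Q(r+s+a)$ is constant on $\mathcal A$ and $Q(b)+B(r+s,b)$ is constant on $\mathcal B$. For $a<b$ the vectors $r+a$ and $s+b$ are distinct, and
\[
Q\bigl((r+a)+(s+b)\bigr)=Q(r+s+a)+Q(b)+B(r+s,b)+\Sigma(a,b).
\]
By Lemma~\ref{lem:colour} this takes both values, a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Take $S$ from Theorem~\ref{thm:sidon}. Distinct elements $g$ give distinct sets $Sg$, and any two of these meet in at most one point. So $\emptyset$, the singletons, the sets $Sg$ and $G$ form a lattice under inclusion. Its automorphisms correspond to the pairs $(f,f')$ in Theorem~\ref{thm:sidon}. The automorphism group is therefore $R(G)$. It has four orbits, and it is regular on the atoms and on the coatoms.

Suppose that an infinite torsion group is represented by a lattice with at most three orbits. Each orbit is an antichain, since $x<xg$ would give $x<xg^n$ for all $n\geq1$. Hence chains have at most three elements, and the lattice consists of $\widehat0$, $\widehat1$ and an antichain. Its automorphism group is a full symmetric group, which is either finite or contains an element of infinite order. This is a contradiction.

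Finally, if squaring is injective, then every root set has at most one element. The assertion about countable groups follows from Lemma~\ref{lem:structure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) The trivial group is represented by the one-element lattice. Every other countable group has a code of length at most $15$. For finite groups this follows from Theorem~\ref{thm:DLMS}, and for infinite groups that are not thin it follows from Theorem~\ref{thm:sidon}. For the remaining groups it follows from Lemma~\ref{lem:structure} and Propositions~\ref{prop:many} and~\ref{prop:few}. Theorem~\ref{thm:encoding} now gives a lattice with a regular orbit and at most $3\cdot15+4=49$ orbits.

(2) Put $\kappa=\mu^+$, and take the form~\eqref{eq:Q} for the partition into singletons. Extend it to $V\oplus U$, where $\dim U=\nu$, by $Q(v+u)=Q(v)$. The group $G_Q$ has order $\nu$, class two and exponent four. Suppose that it is represented with at most $\mu$ orbits, and consider the family given by Theorem~\ref{thm:obstruction}. The projection to $V$ of each member is homogeneous, so by Proposition~\ref{prop:wild}(1) these projections together span a subspace of dimension at most $\mu$. Hence $2^\kappa$ functionals vanish on $U$ and on the whole family. But $U$ lies in the radical, so at most $\kappa$ functionals have the form $B(\,\cdot\,,v)$. This contradiction shows that $\lambda(G_Q)>\mu$.

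(3) Put $\kappa=\aleph_1$, and take the form~\eqref{eq:Q} for a partition into $n$ uncountable parts. The form vanishes on each $V_i$, so $G_Q$ is generated by $n$ elementary abelian $2$-groups of order $\aleph_1$. Lemmas~\ref{lem:restrict} and~\ref{lem:abelian}(2) give a code of length at most $8n$. By Theorem~\ref{thm:encoding}, the number $\theta=\lambda(G_Q)$ is at most $24n+4$.

If $\theta+\theta^2<n$, then Proposition~\ref{prop:wild}(2) gives an index $i$ such that every member of the family in Theorem~\ref{thm:obstruction} has countable projection to $V_i$. Then $2^{\aleph_1}$ functionals vanish on the family, whereas $|V|=\aleph_1$. This is again a contradiction. Therefore
\[
\sqrt n-1<\lambda(G_Q)\leq24n+4,
\]
and it remains to take $n$ large.
\end{proof}

\section*{Declaration on the use of generative AI}

This manuscript, including its proofs, was produced by a generative artificial intelligence system. It has not been refereed.

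\end{document}
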